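\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\bd}{{\bf d}}
\newcommand{\br}{{\bf r}}
\newcommand{\bs}{{\bf s}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bx}{{\bf x}}
\newcommand{\un}{{\bf e}}
\newcommand{\ex}{{\bf E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vol}{\operatorname{vol}}

\title{Enumeration of graphs by degree sequence\\ to arbitrary precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a formula of adjustable precision for the number of simple graphs with degree sequence $\bd=(d_1,\ldots,d_n)$. With $M=\sum d_i$, the formula with $K$ terms determines the logarithm of this number to within $O(Me^{-cK})$, uniformly for $K\le\sqrt M$. The only hypothesis is that the Gale--Ryser inequalities, for sets no larger than the maximum degree, hold with $\delta M$ to spare. We deduce a deterministic fully polynomial-time approximation scheme. It achieves relative error $\eps$ in time $n\exp\big(O(\sqrt{\log(n/\eps)}\,)\big)$ for all $\eps\ge e^{-c\sqrt M}$, which is almost linear in $n$ and smaller than any power of $1/\eps$. The sequences covered include (i) regular sequences of every degree; (ii) power-law sequences with any exponent $\gamma>2$, and typical independent samples from any distribution with finite mean; (iii) highly irregular dense sequences; (iv) an arbitrary graphical sequence with $\delta M$ vertices of degree 1 added. The formulae of Gao and Wormald for power laws need $\gamma>5/2$, or $\gamma>1+\sqrt3$ for independent degrees, and their precision is fixed. To our knowledge no deterministic scheme was known even for regular graphs.
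\end{abstract}

\section{Introduction}

Let $g(\bd)$ be the number of simple graphs on $\{1,\ldots,n\}$ in which vertex $i$ has degree $d_i$. How accurately can this number be determined, and at what cost? Probabilities in a random graph with given degrees are ratios of such counts, and quantities such as variances are small differences of these ratios. So both the range of validity and the precision of an estimate matter.

Write $M$ for the sum of the degrees and $\Delta$ for the largest one. Bender and Canfield~\cite{BC} found $g(\bd)$ asymptotically for bounded $\Delta$. Bollob\'as~\cite{B}, McKay~\cite{M} and McKay and Wormald~\cite{MW2} successively extended the range to $\Delta=o(M^{1/3})$. Nearly regular sequences were treated by McKay and Wormald~\cite{MW1} in the dense case and by Liebenau and Wormald~\cite{LW} at the remaining densities. Barvinok and Hartigan~\cite{BH} dealt with a wide class of irregular dense sequences.

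Heavy tails are a separate obstacle. Gao and Wormald~\cite{GW} enumerated graphs whose degrees follow a power law with exponent $\gamma>5/2$, and with $\gamma>1+\sqrt3$ when the degrees resemble independent samples. The range that motivated them is $2<\gamma<3$. For independent degrees in this range there are many pairs of vertices that are almost certain to be adjacent, next to many vertices of bounded degree.

Each of these formulae has an error term that the user cannot reduce. Expansions to any fixed order are known in some cases. De Panafieu~\cite{P} gave one for regular graphs of fixed degree, and Burstein and Rubin~\cite{BR} gave a procedure for $\Delta\le M^{1/2-\eps}$. The closest result to ours is that of Isaev and McKay~\cite{IM}. They reach relative error $O(n^{-p})$ for each fixed $p$, also for factors of dense host graphs, when the degrees are within a constant factor of each other and at least a power of $n$.

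One can instead ask for an algorithm that achieves any prescribed relative error $\eps$ in time polynomial in $n$ and $1/\eps$. Jerrum and Sinclair~\cite{JS} gave a randomised one for regular and, more generally, P-stable sequences. By Tutte's reduction, the recent randomised scheme for perfect matchings~\cite{O} applies to every sequence. We know of no deterministic algorithm of this kind, even for $d$-regular graphs with $d$ part of the input. Deterministic counting without a degree bound has lately advanced for spin systems~\cite{YZ} and for perfect matchings of dense graphs~\cite{Y}.

In this paper we obtain a single formula whose error decreases geometrically with the number of terms, until it is exponentially small in $\sqrt M$. It applies to sparse, dense and heavy-tailed sequences alike. Its first $K$ terms can be computed in time about $ne^{O(\sqrt K)}$. This gives a deterministic approximation scheme whose running time, for $\eps$ any fixed negative power of $n$, is $n^{1+o(1)}$, however many edges the graphs have.

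We follow Barvinok's interpolation method~\cite{Bar,PR}. We construct a polynomial $Z(t)$ for which $Z(0)$ is explicit and $Z(1)=g(\bd)$, and recover $\log Z(1)$ from the Taylor coefficients of $\log Z$ at $0$. The method normally requires a zero-free neighbourhood of $[0,1]$. We prove absence of zeros only near $0$, by an induction of the type used by Heilmann and Lieb~\cite{HL}. On the rest of the interval we show that $\log Z$ is exponentially close, locally, to a bounded analytic function, and this suffices. For this we use switchings along alternating walks, as in~\cite{M,JS}, and then a coupling that gives a contraction for ratios of neighbouring counts. The use of a contraction for such ratios comes from Liebenau and Wormald~\cite{LW}. Our coupling moves a discrepancy in the degrees from vertex to vertex, like that of Chen and Gu~\cite{CG}. For spin systems of bounded degree, real contraction and coupling have been turned into analyticity or deterministic algorithms in~\cite{LSS,CFGZZ,SS}.

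We do not treat every degree sequence. Sequences close to those of threshold graphs, for instance, fail our hypothesis, and we leave open whether there is a deterministic polynomial-time scheme for all sequences. Also, our constants are far too large for practical use.

\section{Main results}\label{sec:results}

Throughout, $\Delta=d_1\ge\cdots\ge d_n\ge1$ and $M$ is even. Put $S_k=d_1+\cdots+d_k$, where $d_i=0$ for $i>n$. We call a family of graphical sequences {\em rapidly enumerable} if there are a constant $C$ and a deterministic algorithm which, given $\bd$ in the family and $0<\eps\le1/2$, computes $\log g(\bd)$ to within $\eps$ using at most
\[
(n/\eps)^C\ \text{ bit operations in all cases, and at most }\
n\exp\big(C\sqrt{\log(n/\eps)}\,\big)\ \text{ if }\eps\ge e^{-\sqrt M/C}.
\]
The first bound makes the algorithm a fully polynomial-time approximation scheme. The second shows that relative error $\exp(-\log^2n)$ is attainable in time polynomial in $n$.

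We begin with four special cases. In each, $0<\delta<1$ is fixed.

\begin{thm}\label{thm:regular}
The graphical sequences with $\Delta^2\le(1-\delta)M$ are rapidly enumerable.
\end{thm}

This includes the $d$-regular sequences with $d\le n/2$, and the other regular sequences reduce to these by complementation. The next case allows $\Delta$ to be far larger than $\sqrt M$.

\begin{thm}\label{thm:heavy}
The graphical sequences with $S_\Delta\le(1-\delta)M/2$ are rapidly enumerable. This family contains
\begin{enumerate}
\item[(a)] for fixed $A$ and $\gamma>2$ and all large $n$, every sequence that has at most $Ank^{1-\gamma}$ entries of size at least $k$, for each $k\ge1$;
\item[(b)] with probability tending to $1$, a sequence of $n$ independent copies of any fixed positive integer random variable with finite mean, conditioned on having even sum.
\end{enumerate}
\end{thm}

\noindent{\bf Remark.} The hypothesis of the main theorem of~\cite{GW} forces $S_\Delta=o(M)$, as is shown there. So Theorem~\ref{thm:heavy} covers all sequences to which that theorem applies.

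\medskip
The third case depends only on the extreme degrees. The constant $4$ in it is the one in the condition of Zverovich and Zverovich~\cite{ZZ} for a sequence to be graphical.

\begin{thm}\label{thm:range}
The graphical sequences with $(\Delta+d_n)^2\le4(1-\delta)d_nn$ are rapidly enumerable.
\end{thm}

The last case puts no restriction on the shape of the large degrees.

\begin{thm}\label{thm:leaves}
The sequences obtained from an arbitrary graphical sequence by appending an even number $m\ge\delta M$ of ones are rapidly enumerable.
\end{thm}

We now state the general results. We say that $\bd$ has {\em slack $\delta$} if
\begin{equation}\label{slack}
S_k+S_l\le kl+(1-\delta)M\qquad\text{for all }1\le k,l\le\Delta.
\end{equation}
With $\delta=0$ these are Gale--Ryser inequalities, which every graph satisfies. Indeed, of its $M$ oriented edges, $S_k$ start in $\{1,\ldots,k\}$, $S_l$ end in $\{1,\ldots,l\}$, and at most $kl$ do both.

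\begin{thm}\label{thm:algorithm}
For each $0<\delta<1$, the graphical sequences with slack $\delta$ are rapidly enumerable.
\end{thm}

The algorithm evaluates the following formula. Call an edge $uv$ of the complete graph {\em heavy} if $d_ud_v\ge4M$, and {\em light} otherwise. The number $h_u$ of heavy edges at $u$ satisfies
\[
h_u\le\sum_vd_ud_v/(4M)=d_u/4.
\]
Put $r_u=d_u-h_u$ and $R=\sum r_u$, so that $R$ is even and $3M/4\le R\le M$. With $p=x_1+\cdots+x_n$, define the polynomial
\begin{equation}\label{Z}
Z(t)=[\bx^{\br}]\ e^{(1-t)p^2/2}\prod_{uv\text{ light}}(1+tx_ux_v)\prod_{uv\text{ heavy}}\Big(1+\frac{t}{x_ux_v}\Big).
\end{equation}
Then $Z(0)=(R-1)!!/\prod r_u!$ and $Z(1)=[\bx^{\bd}]\prod_{u<v}(1+x_ux_v)=g(\bd)$. Define $\phi_k=\phi_k(\bd)$ by the Taylor expansion
\[
\phi(t):=\log\big(Z(t)/Z(0)\big)=\sum_{k\ge1}\phi_kt^k.
\]

\begin{thm}\label{thm:general}
For each $0<\delta<1$ there are constants $c,M_0>0$ and rational numbers $\omega_{k,K}$ $(1\le k\le K)$, independent of $\bd$ and computable in time polynomial in $K$, such that the following holds. If $\bd$ has slack $\delta$ and $M\ge M_0$, then $\bd$ is graphical, and for every $1\le K\le\sqrt M$,
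\[
g(\bd)=\frac{(R-1)!!}{\prod_u r_u!}\exp\bigg(\sum_{k=1}^K\omega_{k,K}\,\phi_k(\bd)+O\big(Me^{-cK}\big)\bigg).
\]
The implicit constant depends only on $\delta$.
\end{thm}

For later use we expand~\eqref{Z}. For a set $X$ of edges, let $j_u(X)$ be the number of light edges of $X$ at $u$ minus the number of heavy ones, and let $2m(X)=\sum_u(r_u-j_u(X))$. Then
\begin{equation}\label{Zsum}
Z(t)=\sum_X t^{|X|}(1-t)^{m(X)}\frac{(2m(X)-1)!!}{\prod_u(r_u-j_u(X))!},
\end{equation}
where the sum is over those $X$ with $j_u(X)\le r_u$ for all $u$, and $(-1)!!=1$.

To compare with the classical formula, suppose that there are no heavy edges, and put $M_2=\sum d_u(d_u-1)$. Then~\eqref{Zsum} gives $\phi_1=-M_2/(2M-2)$, and for bounded degrees it gives $\phi_2=-M_2^2/(4M^2)+o(1)$. These are the two terms in the exponent of Bender and Canfield.

We prove Theorem~\ref{thm:general} in Section~\ref{sec:proof}, Theorem~\ref{thm:algorithm} in Section~\ref{sec:compute}, and Theorems~\ref{thm:regular}--\ref{thm:leaves} in Section~\ref{sec:applications}.

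\section{Proof of Theorem~\ref{thm:general}}\label{sec:proof}

In this section $\bd$ has slack $\delta$, and $M$ is large in terms of $\delta$. Implicit constants, and positive constants $c$ and $C$ that may change from line to line, depend only on $\delta$. The $u$th unit vector is $\un_u$. We first record what we need from~\eqref{slack}.

\begin{lemma}\label{lem:slack}
{\rm(a)} $S_\Delta\le(1-\delta)M$, and $d_a\le\min\{\sqrt M,M/\Delta\}$ for all $a\ge\Delta$.

\noindent{\rm(b)} If $0<\alpha\le1$ and $S_k,S_l\ge\alpha M$, then $S_k+S_l\le kl+(1-\alpha\delta)M$.
\end{lemma}

\begin{proof}
For (a), take $k=1$ and $l=\Delta$ in~\eqref{slack}, and note that $d_\Delta\le\min\{\Delta,M/\Delta\}$. In (b) we may assume $k=\Delta+j$ with $j>0$. Since $\alpha M\le S_l\le l\Delta$, we have $kl-S_l\ge jl\ge\alpha jM/\Delta$. By (a), $M-S_k\ge\alpha(M-S_k)\ge\alpha(\delta M-jM/\Delta)$. Adding these gives (b).
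\end{proof}

\subsection{No zeros near the origin}

This subsection does not use~\eqref{slack}, and its constants are absolute. We first replace the exponent in~\eqref{Z} by a linear function. For complex $\la$ and $t$, a vector $\ba\in\mathbb Z^n$ and a set $E$ of edges, let
\[
Y(\ba,E)=[\bx^{\ba}]\ e^{\la p}\prod_{uv\in E\text{ light}}(1+tx_ux_v)\prod_{uv\in E\text{ heavy}}\Big(1+\frac t{x_ux_v}\Big).
\]
Write $Y_{\la,t}$ for its value when $\ba=\br$ and $E$ contains all edges.

\begin{lemma}\label{lem:Y}
There is $t_1>0$ such that, for $\frac14\sqrt M\le|\la|\le2\sqrt M$ and $|t|\le t_1$, we have $Y_{\la,t}=e^{\psi(\la,t)}\la^R/\prod r_u!$, where $\psi$ is analytic and $\psi=O(M|t|)$.
\end{lemma}

\begin{proof}
For $uv\in E$, let $T_{uv}(\ba,E)$ be $tY(\ba-\un_u-\un_v,E-uv)$ if $uv$ is light and $tY(\ba+\un_u+\un_v,E-uv)$ if it is heavy. Expanding one factor, and applying $x_u\,\partial/\partial x_u$, we get respectively
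\begin{align}
Y(\ba,E)&=Y(\ba,E-uv)+T_{uv}(\ba,E),\label{Y1}\\
a_uY(\ba,E)&=\la Y(\ba-\un_u,E)+\sum_{v:\,uv\in E}\pm T_{uv}(\ba,E).\label{Y2}
\end{align}
Let $h_u(E)$ count the heavy edges of $E$ at $u$. Call $(\ba,E)$ {\em admissible} if, for every $u$,
\[
0\le a_u\le d_u-h_u(E),\qquad\text{and either }\ h_u(E)=0\ \text{ or }\ a_u\ge h_u(E)+d_u/2.
\]
This holds for $\br$ and the set of all edges, and it is preserved by deleting edges. If $(\ba,E)$ is admissible and $uw\in E$ is heavy, then $a_ua_w\ge M$, and each of $\ba-\un_u$, $\ba+\un_w$ and $\ba+\un_u+\un_w$ is admissible with $E-uw$.

Put $C_0=1200$ and $t_1=1/(2C_0)$. We prove by induction on $|E|$ that every admissible $(\ba,E)$ has $Y(\ba,E)\ne0$ and
\begin{equation}\label{Y3}
|T_{uv}(\ba,E)|\le C_0|t|\min\{1,a_ua_v/M\}\,|Y(\ba,E)|\qquad(uv\in E).
\end{equation}
Since $\sum a_v\le M$, it follows from~\eqref{Y1}--\eqref{Y3} that
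\begin{equation}\label{Y4}
|Y(\ba,E-uv)|\le2|Y(\ba,E)|,\qquad
\tfrac12a_u|Y(\ba,E)|\le|\la Y(\ba-\un_u,E)|\le2a_u|Y(\ba,E)|.
\end{equation}
The second statement holds for every $u$, whether or not $(\ba-\un_u,E)$ is admissible.

The base case is $Y(\ba,\emptyset)=\prod\la^{a_u}/a_u!$. Now take $uv\in E$ and put $E'=E-uv$. By~\eqref{Y1} it suffices to show that
\begin{equation}\label{Y5}
|T_{uv}(\ba,E)|\le600\,|t|\min\{1,a_ua_v/M\}\,|Y(\ba,E')|.
\end{equation}
If $uv$ is heavy, two applications of~\eqref{Y4} give
\[
|Y(\ba+\un_u+\un_v,E')|\le\frac{4|\la|^2}{a_ua_v}|Y(\ba,E')|\le16|Y(\ba,E')|.
\]
If $uv$ is light, then $a_ua_v<4M$, so we need only
\[
|Y(\ba-\un_u-\un_v,E')|\le150\,(a_ua_v/M)\,|Y(\ba,E')|.
\]
Suppose that $h_u(E')=0$. If $a_u=0$, the left side vanishes. Otherwise $(\ba-\un_u,E')$ is admissible, and we apply~\eqref{Y4} twice. Suppose instead that $E'$ contains a heavy edge $uw$, and put $E''=E'-uw$. Then $w\ne v$, and by~\eqref{Y1} and~\eqref{Y4},
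\begin{align*}
|Y(\ba-\un_u-\un_v,E')|&\le|Y(\ba-\un_u-\un_v,E'')|+|Y(\ba+\un_w-\un_v,E'')|\\
&\le\frac{2a_v}{|\la|}\Big(\frac{2a_u}{|\la|}+\frac{2|\la|}{a_w}\Big)|Y(\ba,E'')|
\le\frac{136\,a_ua_v}{M}|Y(\ba,E')|,
\end{align*}
where we used $1/a_w\le a_u/M$. This proves~\eqref{Y5} and completes the induction.

Finally, $t\,\partial Y_{\la,t}/\partial t=\sum_{uv}T_{uv}$. Hence~\eqref{Y3} gives $|\partial\log Y_{\la,t}/\partial t|\le C_0M$, and we integrate from $0$.
\end{proof}

\begin{lemma}\label{lem:origin}
There is an absolute constant $0<t_*<1/4$ such that $\phi$ is analytic and $O(M)$ on the disc $|t|\le4t_*$.
\end{lemma}

\begin{proof}
If $\xi$ is a standard normal variable, then $Z(t)=\ex\,Y_{\xi\sqrt{1-t},\,t}$. Also, $Y_{\la,t}$ is an even polynomial in $\la$. So, up to a positive factor independent of $t$, $Z(t)$ equals $\int_0^\infty I(y)\,dy$, where
\[
I(y)=e^{-R(y^2-1)/2}\,R^{-R/2}\,Y_{y\sqrt{(1-t)R},\,t}\,\prod_ur_u!.
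\]
Let $|t|$ be at most a small constant. For complex $y$ with $|y-1|\le1/2$, Lemma~\ref{lem:Y} gives $I(y)=e^{Rq_t(y)}$, where $q_t$ is analytic and
\[
q_t(y)=q_0(y)+O(|t|),\qquad q_0(y)=\log y-(y^2-1)/2.
\]
Note that $q_0(y)\le-(y-1)^2/2$ for real $y>0$.

For the tails we use that $Y_{\la,t}$ has nonnegative coefficients, and that $r!/(r-j)!\le r^j$ for all integers $j\le r$, including negative ones. For $\mu\ge|\la|$ this gives
\[
|Y_{\la,t}|\prod_ur_u!\le\mu^R\prod_{uv\text{ light}}\Big(1+\frac{|t|r_ur_v}{\mu^2}\Big)\prod_{uv\text{ heavy}}\Big(1+\frac{|t|\mu^2}{r_ur_v}\Big)\le\mu^Re^{|t|(R^2/\mu^2+\mu^2)},
\]
since there are fewer than $M$ heavy edges and each has $r_ur_v\ge M$. Take $\mu=\max\{y,\frac12\}\sqrt{(1+|t|)R}$. Then $R^{-1}\log|I(y)|$ is at most $q_0(y)+O(|t|(1+y^2))$ for $y\ge\frac12$, and at most $\frac12-\log2+O(|t|)$ for $0\le y\le\frac12$. So the integral outside $[\frac34,\frac54]$ is $O(e^{-R/50})$.

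By Cauchy's estimates and Rouch\'e's theorem, $q_t'$ has a zero $y_t=1+O(|t|)$, and $|q_t(y_t)|\le1/100$. Move the remaining segment to $y_t+[-\frac14,\frac14]$, at a further cost of $O(e^{-R/50})$. On this segment $\operatorname{Re}q_t''\le-1$ and $q_t'''=O(1)$. Laplace's method therefore gives, uniformly in $t$ as $R\to\infty$,
\[
\int_0^\infty I(y)\,dy=(1+o(1))\,e^{Rq_t(y_t)}\sqrt{\frac{2\pi}{-Rq_t''(y_t)}}.
\]
Thus $Z(t)\ne0$ and $\operatorname{Re}\phi(t)=O(M)$ on a fixed disc. The Borel--Carath\'eodory inequality bounds $|\phi|$ on a smaller one.
\end{proof}

\subsection{Coloured pairings}

For $t\in[t_*,1]$ we interpret $Z(t)$ in the pairing model. A {\em state} $\sigma=(\bs,F)$ consists of a nonnegative integer vector $\bs$ with even sum and a set $F$ of {\em forbidden} edges. Its {\em depth} is $\|\bs-\bd\|_1+|F|$. Place $s_a$ labelled points at each vertex $a$. A {\em coloured pairing} for $\sigma$ is a partition of the points into pairs, each coloured red or blue, such that the red pairs form a simple graph with no edge in $F$. Blue pairs are unrestricted.

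A blue pair has weight $1-t$. A red pair joining $a$ and $b$ has weight $w_{ab}(t)$, which is $t$ if $ab$ is light and $1/t$ if $ab$ is heavy. The weight of a coloured pairing is the product of the weights of its pairs. Let $\Omega_t(\sigma)$ be the total weight of the coloured pairings for $\sigma$. Enlarging $F$ cannot increase it.

Let $\mathcal H$ be the set of heavy edges and $\sigma_0=(\bd,\emptyset)$. The graph $X\triangle\mathcal H$ has degrees $h_u+j_u(X)$. So it is the red graph of exactly $(2m(X)-1)!!\prod d_u!/(r_u-j_u(X))!$ coloured pairings for $\sigma_0$, each of weight $t^{|X|-|\mathcal H|}(1-t)^{m(X)}$. By~\eqref{Zsum},
\begin{equation}\label{ZOmega}
Z(t)\prod_ud_u!=t^{|\mathcal H|}\,\Omega_t(\sigma_0).
\end{equation}

We need three identities. Put $w^F_{ab}=w_{ab}$ if $a\ne b$ and $ab\notin F$, and $w^F_{ab}=0$ otherwise. Terms whose coefficient is identically zero are omitted. If $s_u\ge1$, classifying by the pair containing a given point at $u$ gives
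\begin{equation}\label{V}
\Omega_t(\bs,F)=\sum_a(\bs-\un_u)_a\Big((1-t)\,\Omega_t(\bs-\un_u-\un_a,F)+w^F_{ua}\,\Omega_t(\bs-\un_u-\un_a,F+ua)\Big).
\end{equation}
For an edge $ab\notin F$, classifying by whether a red pair joins $a$ and $b$ gives
\begin{equation}\label{E}
\Omega_t(\bs,F)=\Omega_t(\bs,F+ab)+w_{ab}\,s_as_b\,\Omega_t(\bs-\un_a-\un_b,F+ab).
\end{equation}
Lastly, summing over all unordered pairs of points, with $a$ and $b$ denoting their vertices,
\begin{equation}\label{D}
\frac d{dt}\Omega_t(\bs,F)=\sum\Big(\frac{dw^F_{ab}}{dt}\,\Omega_t(\bs-\un_a-\un_b,F+ab)-\Omega_t(\bs-\un_a-\un_b,F)\Big).
\end{equation}

\subsection{Switchings along alternating walks}

Put $\kappa=\delta/20$. We show that adding two points multiplies $\Omega_t$ by a factor of order $M$, as it would if there were no restriction on the pairs.

Fix a state $(\bs,F)$ of depth at most $2\kappa\sqrt M$, a coloured pairing $P$ for it, and two vertices $u,v$, possibly equal. An {\em arc} is a pair of $P$ with an orientation. Its {\em tail} and {\em head} are the vertices of its first and second points. There are $N=\sum s_a=M+O(\sqrt M)$ arcs. For a vertex set $A$, put $\vol(A)=\sum_{a\in A}s_a$. This is the number of arcs with tail in $A$, and also the number with head in $A$. It is at most $S_{|A|}+O(\sqrt M)$.

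Call $a$ {\em big} if $s_a>M^{3/4}$ or $a\in\{u,v\}$. There are $O(M^{1/4})$ big vertices. We say that $a$ is {\em open to} $b$ if $a\ne b$, $ab\notin F$, no pair of $P$ joins $a$ and $b$, and they are not both big. At most $\Delta+3\kappa\sqrt M$ vertices fail to be open to a given $b$. So Lemma~\ref{lem:slack}(a) gives
\begin{equation}\label{open}
\vol\{a:\ a\text{ is open to }b\}\ge\delta M/2\qquad\text{for every }b.
\end{equation}
An {\em $i$-walk to $a$} is a sequence of $i$ arcs such that $u$ is open to the first tail, each head is open to the next tail, and the last head is open to $a$. There is one $0$-walk to $a$ if $u$ is open to $a$, and none otherwise.

\begin{lemma}\label{lem:walks}
There is $i_0=i_0(\delta)$ such that, for some $1\le i\le i_0$, the number of $i$-walks to $v$ is at least $cM^i$.
\end{lemma}

\begin{proof}
Put $\beta=\delta^2/100$ and $i_0=\lceil2/\beta^2\rceil$. Let $A_0$ be the set of vertices open to $u$. Obtain $A_{j+1}$ by adding to $A_j$ every vertex $a$ for which at least $\beta^2M$ arcs have tail in $A_j$ and head open to $a$. By induction, every $a\in A_j$ satisfies
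\[
\sum_{i\le j}M^{-i}\,\#\{i\text{-walks to }a\}\ge\beta^{2j}.
\]
There is no $0$-walk to $v$, so it suffices to prove that $v\in A_{i_0}$. Suppose not.

Choose $j<i_0$ with $\vol(A_{j+1}\setminus A_j)\le\beta^2M$. Let $A=A_j$, let $W$ be the complement of $A_{j+1}$, and put $l=|W|$. As $v\in W$, fewer than $\beta^2M$ of the arcs with head open to $v$ have tail in $A$. Hence~\eqref{open} gives
\[
\vol(W)\ge(\delta/2-2\beta^2)M,\qquad\vol(A)\ge\vol(A_0)\ge\delta M/2.
\]

Let $\nu(b)$ count the arcs with tail in $A$ and head $b$, and let $\mu(b)$ count the vertices of $W$ open to $b$. By the definition of $W$,
\begin{equation}\label{numu}
\sum_b\nu(b)\mu(b)\le\beta^2Ml.
\end{equation}
Put $U=\{b:\nu(b)\ge\beta l\}$ and $k=|U|$. We count the arcs with head in $U$ according to their tails.

First consider tails in $A$. By~\eqref{numu}, the vertices with $\mu(b)\ge l/2$ contribute at most $2\beta^2M$ to $\sum\nu(b)$. At most $N+n+O(\sqrt M)\le3M$ ordered pairs of vertices are not open, so at most $6M/l$ vertices have $\mu(b)<l/2$. Those outside $U$ contribute less than $\beta l$ each. Therefore at least $\vol(A)-7\beta M$ arcs go from $A$ to $U$.

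Next consider tails in $W$. By~\eqref{numu}, at most $\beta M$ elements of $W\times U$ are open. Since $kl\le N/\beta$, we have $|U\cap W|=O(\sqrt M)$. So only $O(\sqrt M)$ elements of $W\times U$ consist of equal vertices, a forbidden edge, or two big vertices. Each remaining element is joined by a pair of $P$. Therefore at least $kl-2\beta M$ arcs go from $W$ to $U$.

Since $\vol(A)\ge N-\vol(W)-\beta^2M$, we obtain $\vol(U)+\vol(W)\ge kl+N-10\beta M$. Thus
\[
S_k+S_l\ge kl+(1-11\beta)M.
\]
But $\vol(U)\ge\vol(A)-7\beta M$, so $S_k,S_l\ge\delta M/4$. As $11\beta<\delta^2/4$, this contradicts Lemma~\ref{lem:slack}(b).
\end{proof}

\begin{lemma}\label{lem:ratio}
Let $t\in[t_*,1]$, and let $(\bs,F)$ have depth at most $\kappa\sqrt M$. Then $\Omega_t(\bs,F)>0$, $\frac d{dt}\log\Omega_t(\bs,F)=O(M)$, and for all vertices $u,v$,
\[
cM\,\Omega_t(\bs,F)\le\Omega_t(\bs+\un_u+\un_v,F)\le CM\,\Omega_t(\bs,F).
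\]
\end{lemma}

\begin{proof}
We prove the lower bound for all depths up to $2\kappa\sqrt M$. Given $P$, take the $i$-walks to $v$ from Lemma~\ref{lem:walks}. Discard those in which two of the arcs come from the same pair, or meet at a vertex that is not big. This removes only $O(M^{i-1/4})$ walks.

Let the arcs of a remaining walk be $(y_1,z_1),\ldots,(y_i,z_i)$, written as pairs of points. Add a new point $z_0$ at $u$ and a new point $y_{i+1}$ at $v$. The switching replaces these $i$ pairs by the $i+1$ pairs $\{z_{j-1},y_j\}$. For $j\le i$ the pair $\{z_{j-1},y_j\}$ takes the colour of $\{y_j,z_j\}$, and the last pair is red.

Each new pair joins two vertices open to each other. So it is not a loop, not forbidden, and not parallel to an old pair. Suppose that two new pairs are parallel. One of their two vertices is not big, so their points at that vertex are $y_j$ and $z_j$ for a single $j$. Then $\{y_j,z_j\}$ was a loop, hence blue, and so the new pair containing $y_j$ is blue. Thus the result is a coloured pairing for $(\bs+\un_u+\un_v,F)$.

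The number of blue pairs is unchanged, so the new weight is at least $t_*^{2i+1}$ times the old one. Given the result and $i$, we recover $P$ and the walk by naming the $i-1$ oriented pairs $(z_{j-1},y_j)$ with $2\le j\le i$. This can be done in $O(M^{i-1})$ ways. Double counting for each $i\le i_0$ gives the lower bound.

For the upper bound, fix one point at $u$ and another at $v$. They are paired with each other, or with two other points, at vertices $a$ and $b$ say. Deleting the pairs concerned gives
\[
\Omega_t(\bs+\un_u+\un_v,F)\le C\,\Omega_t(\bs,F)+CM^2\max_{a,b}\Omega_t(\bs-\un_a-\un_b,F).
\]
By the lower bound, the maximum is $O(\Omega_t(\bs,F)/M)$. The same estimate in~\eqref{D} gives $|\frac d{dt}\Omega_t(\bs,F)|\le CM\,\Omega_t(\bs,F)$. For $t<1$ the entirely blue pairings have positive weight, and this differential inequality extends positivity to $t=1$.
\end{proof}

By~\eqref{ZOmega}, $\bd$ is graphical. With Lemma~\ref{lem:origin}, we also see that $\phi$ is real and $O(M)$ on $[0,1]$.

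\subsection{Coupling adjacent states}

Fix $t_0\in[t_*,1]$. At $t=t_0$, the terms on the right of~\eqref{V}, divided by the left side, form a probability distribution. Moving to a state chosen from it is a {\em vertex step at $u$}. The step has a {\em partner} $a$, and is {\em red} if it adds $ua$ to $F$. In the same way,~\eqref{E} defines an {\em edge step at $ab$}. This is {\em idle} if it leaves $\bs$ unchanged.

A {\em link} is an ordered pair $\pi=(\sigma,\sigma')$ of states $(\bs,F)$ and $(\bs',F)$ with $\|\bs-\bs'\|_1=2$. Its depth is the larger of their depths. It is {\em balanced} if $\bs$ and $\bs'$ have the same sum.

\begin{lemma}\label{lem:coupling}
There is a constant $0<c_1<1$ such that the following holds for every link $\pi=(\sigma,\sigma')$ of depth at most $\kappa\sqrt M-10$. We can couple at most two steps from $\sigma$ with at most two steps from $\sigma'$ so that the final states $\xi,\xi'$ are equal or form a link. If $\pi$ is unbalanced, they form a balanced link with probability at least $c_1$. If $\pi$ is balanced, they are equal with probability at least $c_1$.
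\end{lemma}

\begin{proof}
By symmetry we may assume that $\bs-\bs'=\un_u\pm\un_v$. Call a vertex $a$ {\em good} if $a>\Delta$, $a\notin\{u,v\}$, $s_a=d_a$, and $a$ is in no edge of $F$. By Lemma~\ref{lem:slack}(a), the good vertices have total degree at least $\delta M/2$, and each satisfies $d_a(\Delta+\sqrt M)\le2M$.

Let $a$ be good. Every state below has all coordinates at most $\Delta+\sqrt M$, and coordinate $a$ at most $d_a$. So, by Lemma~\ref{lem:ratio}, the second term of~\eqref{E} for the edge $ua$ or $va$ is at most a constant times the first. Hence an edge step at $ua$ or $va$ is idle with probability at least $c$. In particular $\Omega_{t_0}(\bs-\un_u-\un_a,F+ua)\ge c\,\Omega_{t_0}(\bs-\un_u-\un_a,F)$. By Lemma~\ref{lem:ratio} again, a vertex step at $u$ is red with partner $a$ with probability at least $cd_a/M$. The same applies at $v$.

\smallskip
\noindent{\em Case 1:} $\bs=\bs'+\un_u+\un_v$. Take a vertex step at $u$ from $\sigma$, with partner $a$. If it is red, take an edge step at $ua$ from $\sigma'$, and otherwise leave $\sigma'$ alone. The forbidden sets now agree. The vectors differ by $\un_u+\un_v$ if there was an edge step that was not idle, and by $\un_v-\un_a$ otherwise. With probability at least $c$, the first step is red with a good partner and the second is idle.

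\smallskip
\noindent{\em Case 2:} $\bs=\bb+\un_u$ and $\bs'=\bb+\un_v$ with $u\ne v$. Take a vertex step at $u$ from $\sigma$ and one at $v$ from $\sigma'$, with partners $a$ and $a'$. Couple them so that, with probability at least $c$, both are red with the same good partner. Each copy then independently takes an edge step at the edge, if there is one, that only the other copy has forbidden. The forbidden sets now agree, and the vectors are
\[
\bb-\un_a-\chi(\un_v+\un_{a'})\quad\text{and}\quad\bb-\un_{a'}-\chi'(\un_u+\un_a)
\]
for some $\chi,\chi'\in\{0,1\}$. Their difference is one of $\un_{a'}-\un_a$, $-\un_a-\un_v$, $\un_{a'}+\un_u$ and $\un_u-\un_v$. If $a=a'$ and both edge steps are idle, the states are equal.
\end{proof}

Put $|\pi|=1$ for a balanced link, $|\pi|=1+c_1$ for an unbalanced one, and $|(\xi,\xi)|=0$. Then $\ex|(\xi,\xi')|$ is at most $1-c_1^2$ in the balanced case and $1+c_1-c_1^2$ in the other. So in both cases
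\begin{equation}\label{contract}
\ex|(\xi,\xi')|\le\theta|\pi|,\qquad\text{where }\theta=1-c_1^2/2.
\end{equation}
For a complex vector $y$ indexed by links, let $\|y\|_j$ be the maximum of $|y_\pi|/|\pi|$ over links of depth at most $j$. We always set $y_{(\xi,\xi)}=0$.

\subsection{From coupling to analyticity}

\begin{lemma}\label{lem:analytic}
There is $\rho=\rho(\delta)>0$ such that, for each $t_0\in[t_*,1]$, some analytic function $G$ on the disc $|t-t_0|\le\rho$ satisfies $G=O(M)$ there, and $|G-\phi|=O(Me^{-c\sqrt M})$ at all points of $[t_*,1]$ in the disc.
\end{lemma}

\begin{proof}
For real $t\in[t_*,1]$ and a link $\pi=(\sigma,\sigma')$ of depth at most $\kappa\sqrt M$, put
\[
f_t(\sigma)=\frac{\Omega_t(\sigma)}{\Omega_{t_0}(\sigma)},\qquad y_\pi(t)=\frac{f_t(\sigma)}{f_t(\sigma')}-1.
\]
We derive an equation for $y(t)$ that also makes sense for complex $t$, and then iterate it.

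\smallskip
\noindent{\em Ratios of nearby states.} Say that a state $\zeta$ is {\em near} $\sigma'=(\bs',F)$ if its forbidden set consists of $F$ and at most two more edges, and its vector is within $\ell_1$-distance $6$ of $\bs'$. We can pass from $\sigma'$ to $\zeta$ by first adding the extra forbidden edges and then following at most three links. Following a link multiplies $f_t$ by a factor $1+y_\pi(t)$. By~\eqref{E}, adding a forbidden edge $ab$ multiplies it by
\[
\Big(q+(1-q)\frac{w_{ab}(t)}{w_{ab}(t_0)}\big(1+y_\pi(t)\big)\Big)^{-1}.
\]
Here $q$ is the probability that the edge step is idle, and $\pi$ links its two outcomes. (If it has only one outcome, the factor is $1$.) Thus
\begin{equation}\label{Lambda}
f_t(\zeta)/f_t(\sigma')=\Lambda_{\zeta,\sigma'}(y(t),t),
\end{equation}
where $\Lambda_{\zeta,\sigma'}(y,t)$ is a product of at most five such factors. It involves only links whose depth exceeds that of $\sigma'$ by at most $8$. When $|t-t_0|$ and the relevant $|y_\pi|$ are below a small constant, with $t$ and $y$ complex, $\Lambda_{\zeta,\sigma'}$ is analytic, equals $1+O(\max|y_\pi|+|t-t_0|)$, and is Lipschitz in $y$ with constant $O(1)$.

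\smallskip
\noindent{\em The equation.} Both~\eqref{V} and~\eqref{E} have the form $\Omega_t(\sigma)=\sum_\zeta\alpha_\zeta(t)\Omega_t(\zeta)$. So, for the corresponding step,
\[
f_t(\sigma)=\ex f_t(\text{next state})+\sum_\zeta b_\zeta(t)f_t(\zeta),\qquad
b_\zeta(t)=\big(\alpha_\zeta(t)-\alpha_\zeta(t_0)\big)\frac{\Omega_{t_0}(\zeta)}{\Omega_{t_0}(\sigma)}.
\]
For complex $t$ with $|t-t_0|\le t_*/2$, the $b_\zeta$ are analytic and $\sum|b_\zeta(t)|=O(|t-t_0|)$. For the terms containing $w_{ab}$, this holds because $w_{ab}(t)/w_{ab}(t_0)=1+O(|t-t_0|)$. For the terms containing $1-t$, it holds because $\Omega_{t_0}(\zeta)/\Omega_{t_0}(\sigma)=O(1/M)$ by Lemma~\ref{lem:ratio}.

Apply this to each step of the coupling in Lemma~\ref{lem:coupling}, subtract the two resulting expressions, and divide by $f_t(\sigma')$. All states that occur are near $\sigma'$. We find that $y_\pi(t)=\Psi_\pi(y(t),t)$ for every link of depth at most $\kappa\sqrt M-10$, where
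\begin{equation}\label{Psi}
\Psi_\pi(y,t)=\ex\big[y_{(\xi,\xi')}\Lambda_{\xi',\sigma'}(y,t)\big]+\sum_\zeta b_{\pi,\zeta}(t)\Lambda_{\zeta,\sigma'}(y,t).
\end{equation}
The law of $(\xi,\xi')$ does not depend on $t$, the $b_{\pi,\zeta}$ are analytic, and $\sum_\zeta|b_{\pi,\zeta}(t)|=O(|t-t_0|)$.

\smallskip
\noindent{\em The true solution is small.} Put $m=\lfloor\kappa\sqrt M/30\rfloor$ and $D_\pi(t)=\frac d{dt}\log(\Omega_t(\sigma)/\Omega_t(\sigma'))$. Divide the equation by $t-t_0$ and let $t\to t_0$. Since $y(t_0)=0$, we get $D_\pi(t_0)=\ex D_{(\xi,\xi')}(t_0)+O(1)$. By~\eqref{contract},
\[
\|D(t_0)\|_j\le\theta\|D(t_0)\|_{j+10}+O(1)\qquad(j\le30m-10).
\]
Lemma~\ref{lem:ratio} gives $\|D(t_0)\|_{30m}=O(M)$. Hence $\|D(t_0)\|_{20m}=O(1+\theta^mM)=O(1)$. This holds uniformly for all $t_0\in[t_*,1]$, so integration gives
\begin{equation}\label{small}
\|y(t)\|_{20m}=O(|t-t_0|)\qquad(t\in[t_*,1]).
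\end{equation}

\smallskip
\noindent{\em Iteration.} Let $\eta$ and $\rho$ be small, and suppose that $|t-t_0|\le\rho$, $j\le20m-10$ and $\|y\|_{j+10},\|z\|_{j+10}\le\eta$. By~\eqref{contract} and~\eqref{Psi},
\[
\|\Psi(y,t)-\Psi(z,t)\|_j\le\big(\theta+O(\eta+\rho)\big)\|y-z\|_{j+10},\qquad\|\Psi(0,t)\|_j=O(\rho).
\]
Put $\theta'=(1+\theta)/2$. Choose the constant $\eta$, and then the constant $\rho$, so small that the first factor is at most $\theta'$, that $\|\Psi(0,t)\|_j\le(1-\theta')\eta$, and that~\eqref{small} is at most $\eta$ for $|t-t_0|\le\rho$.

Define $y^{(0)}=0$, and $y^{(i)}(t)=\Psi(y^{(i-1)}(t),t)$ on links of depth at most $20m-10i$, for $1\le i\le m$. By induction these vectors are analytic on the disc $|t-t_0|\le\rho$ and have norm at most $\eta$. For $t\in[t_*,1]$ in the disc, comparison with the true solution gives
\[
\|y^{(m)}(t)-y(t)\|_{10m}\le\eta\,\theta'^{\,m}=O(e^{-c\sqrt M}).
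\]

By~\eqref{ZOmega}, \eqref{D} and~\eqref{Lambda}, $\phi'(t)-|\mathcal H|/t$ is a sum of $O(M^2)$ terms
\[
\alpha(t)\,\frac{\Omega_{t_0}(\zeta)}{\Omega_{t_0}(\sigma_0)}\,\Lambda_{\zeta,\sigma_0}(y(t),t).
\]
Here $\alpha(t)$ is $\pm1$ or $-t^{-2}$, and the middle factor is $O(1/M)$. Replacing $y$ by $y^{(m)}$ gives an analytic function that is $O(M)$ on the disc and within $O(Me^{-c\sqrt M})$ of $\phi'$ at the required real points. Let $G$ be its antiderivative with $G(t_0)=\phi(t_0)$.
\end{proof}

\subsection{Completing the proof}

It remains to pass from $0$ to $1$ by a bounded number of polynomial extrapolations. Fix an integer $j_0$ such that $h=1/j_0$ satisfies $8h\le\min\{\rho,t_*\}$, and let $I_j=[jh,(j+1)h]$. For $1\le j<j_0$ there is an analytic function $G_j=O(M)$ on the disc $|t-jh|\le8h$ with
\[
|G_j-\phi|=O\big(M2^{-c_2\sqrt M}\big)\qquad\text{on }I_{j-1}\cup I_j,
\]
where $0<c_2\le1$ is a rational constant. If $jh\le2t_*$ we take $G_j=\phi$ by Lemma~\ref{lem:origin}, and otherwise we use Lemma~\ref{lem:analytic}.

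Put $m_0=\lfloor c_2K\rfloor$ and $m_j=\lfloor m_{j-1}/5\rfloor$. Let $Q_0(t)=\sum_{k\le K}\phi_kt^k$. For $1\le j<j_0$, let $Q_j$ be the polynomial of degree at most $m_j$ that agrees with $Q_{j-1}$ at the nodes $jh-ih/m_j$, $0\le i\le m_j$. (If $m_j=0$, the only node is $jh$.) We claim that
\begin{equation}\label{Q}
|Q_j-\phi|=O(M2^{-m_j})\qquad\text{on }I_j.
\end{equation}

For $j=0$ this follows from Lemma~\ref{lem:origin} and Cauchy's estimates. For $j\ge1$, let $\widetilde G_j$ interpolate $G_j$ at the same nodes. Each node is within $2h$ of every point of $I_j$, and at least $7h$ from the boundary of the disc. So Hermite's remainder formula gives $|\widetilde G_j-G_j|=O(M(2/7)^{m_j})$ on $I_j$. Next, with $m=m_j$, the absolute values of the Lagrange basis polynomials have sum at most
\[
\sum_{i=0}^m\frac{(2m)^m}{i!\,(m-i)!}=\frac{(4m)^m}{m!}\le2^{4m}\qquad\text{on }I_j.
\]
At the nodes, $|Q_{j-1}-G_j|=O(M2^{-m_{j-1}})$, by induction and because $K\le\sqrt M$. Hence
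\[
|Q_j-\widetilde G_j|=O(M2^{4m_j-m_{j-1}})=O(M2^{-m_j})\qquad\text{on }I_j.
\]
This proves~\eqref{Q}. Since $j_0$ depends only on $\delta$, so do the implicit constants.

It follows that $\log(g(\bd)/Z(0))=\phi(1)=Q_{j_0-1}(1)+O(Me^{-cK})$. By construction $Q_{j_0-1}(1)=\sum_k\omega_{k,K}\phi_k$, where the $\omega_{k,K}$ are rational and depend only on $\delta$, $k$ and $K$. They come from a bounded number of interpolations at rational nodes, so they can be computed exactly in time polynomial in $K$. This proves Theorem~\ref{thm:general}.\qed

\section{Computing the coefficients}\label{sec:compute}

For an integer $j$ of either sign, put $[r]_j=r!/(r-j)!$ if $j\le r$, and $[r]_j=0$ otherwise. Let $N_{i,i'}$ be the sum of $\prod_u[r_u]_{j_u(X)}$ over all sets $X$ of $i$ light and $i'$ heavy edges. By~\eqref{Zsum},
\begin{equation}\label{ZN}
\frac{Z(t)}{Z(0)}=\sum_{i,i'}N_{i,i'}\,t^{i+i'}(1-t)^{R/2-i+i'}\,\frac{(R-2i+2i'-1)!!}{(R-1)!!},
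\end{equation}
where we omit the terms with $N_{i,i'}=0$. Listing the sets $X$ of size $K$ would be too slow. We use the simple structure of the heavy edges instead.

\begin{lemma}\label{lem:dp}
Given the sorted sequence $\bd$, all $N_{i,i'}$ with $i+i'\le K$ can be computed in $ne^{O(\sqrt K)}$ arithmetic operations. The computation applies $n$ linear maps with nonnegative coefficients.
\end{lemma}

\begin{proof}
In any set of two or more vertices, consider the edge between a vertex of largest degree and another of smallest degree. If it is heavy, all edges within the set at the first vertex are heavy. If it is light, all those at the second are light. So, removing one vertex at a time, we can relabel the vertices so that for each $v$ the edges $vw$ with $w>v$ are all light or all heavy.

Let $\alpha$ and $\beta$ be indeterminates, and let $e_k$ be the $k$th elementary symmetric function. Put
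\[
A_k^{(v)}=\alpha^ke_k(x_{v+1},\ldots,x_n),\qquad B_k^{(v)}=\beta^ke_k(x_{v+1}^{-1},\ldots,x_n^{-1}).
\]
Let $\Phi_v$ be $\sum_kx_v^kA_k^{(v)}$ in the light case and $\sum_kx_v^{-k}B_k^{(v)}$ in the heavy case. Let $L_v$ be the linear map replacing $x_v^j$ by $[r_v]_j$. Then
\[
\sum_{i,i'}N_{i,i'}\alpha^i\beta^{i'}=L_n\cdots L_1(\Phi_1\cdots\Phi_n).
\]

We compute polynomials $P_v$ in $\alpha$, $\beta$ and symbols $A_k,B_k$ $(k\ge1)$ such that $P_v$ becomes $L_v\cdots L_1(\Phi_1\cdots\Phi_v)$ when $A_k=A_k^{(v)}$ and $B_k=B_k^{(v)}$. Start with $P_0=1$. To obtain $P_v$ from $P_{v-1}$, substitute
\[
A_k\mapsto A_k+\alpha x_vA_{k-1},\qquad B_k\mapsto B_k+\beta x_v^{-1}B_{k-1}\qquad(A_0=B_0=1),
\]
multiply by $\sum_kx_v^kA_k$ or $\sum_kx_v^{-k}B_k$ as appropriate, and apply $L_v$. At the end, set $A_k=B_k=0$ for $k\ge1$.

Give $\alpha$ and $\beta$ weight $1$, and $A_k$ and $B_k$ weight $k$. No operation decreases weight, so monomials of weight above $K$ can be discarded. The integer $K$ has $e^{O(\sqrt K)}$ partitions, so only $e^{O(\sqrt K)}$ monomials remain. The exponents of $x_v$ that occur are $O(K)$. Hence each of the $n$ stages takes $e^{O(\sqrt K)}$ operations.
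\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:algorithm}.} Note that $n\le M\le n^2$. Let $K=\lceil C_1\log(M/\eps)\rceil$, where $C_1\ge1$ is large enough to make the error term in Theorem~\ref{thm:general} at most $\eps/2$.

Suppose that $M\ge M_0$ and $K\le\sqrt M$. Sorting $\bd$ and finding $\br$ take $n\log^{O(1)}n$ bit operations. Run Lemma~\ref{lem:dp} in floating-point arithmetic with $b$ significant bits. There are no subtractions, so the $N_{i,i'}$ have relative error at most $ne^{O(\sqrt K)}2^{-b}$. Equation~\eqref{ZN} expresses each $z_k=[t^k]Z(t)/Z(0)$, $k\le K$, as a sum of $O(K^2)$ terms of size $M^{O(K)}$. The recurrence
\[
k\phi_k=kz_k-\sum_{1\le j<k}j\phi_jz_{k-j}
\]
then gives $\phi_1,\ldots,\phi_K$ with absolute error $M^{O(K^2)}2^{-b}$. The $\omega_{k,K}$ have $K^{O(1)}$ bits and $\log M\le K$. So some $b=K^{O(1)}$ gives $\sum\omega_{k,K}\phi_k$ to within $\eps/4$.

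The logarithms of the $O(n)$ factorials in $Z(0)$ can each be found to $b$ bits in $K^{O(1)}$ bit operations, directly for small arguments and by Stirling's series for large ones. The total cost is
\[
ne^{O(\sqrt K)}=n\exp\big(O(\sqrt{\log(n/\eps)}\,)\big).
\]

Otherwise $\sqrt M=O(\log(n/\eps))$. In this case run the procedure of Lemma~\ref{lem:dp} in exact integer arithmetic, with all edges declared light, $\bd$ in place of $\br$, and $M/2$ in place of $K$. It gives $N_{M/2,0}=g(\bd)\prod d_u!$ in $e^{O(\sqrt M)}=(n/\eps)^{O(1)}$ bit operations. If $\eps\ge e^{-\sqrt M/(2C_1)}$, this case arises only for bounded $M$. Both time bounds follow.\qed

\section{Applications}\label{sec:applications}

By Theorem~\ref{thm:algorithm}, it suffices in each case to verify~\eqref{slack} with some fixed positive slack.

\medskip
\noindent{\bf Bounded $\Delta^2/M$: proof of Theorem~\ref{thm:regular}}
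\smallskip

For $k,l\le\Delta$ we have $S_k+S_l-kl\le\Delta^2-(\Delta-k)(\Delta-l)\le\Delta^2\le(1-\delta)M$.\qed

\medskip
\noindent{\bf Heavy-tailed sequences: proof of Theorem~\ref{thm:heavy}}
\smallskip

For $k,l\le\Delta$ we have $S_k+S_l\le2S_\Delta\le(1-\delta)M$, which gives slack $\delta$. Since $M\ge n$, and long sequences with slack $\delta$ are graphical, it remains to show that $S_\Delta=o(n)$ in (a) and (b).

In (a), put $\alpha=1/(\gamma-1)<1$. At least $i$ entries have size at least $d_i$, so $d_i\le(An/i)^\alpha$. Hence $\Delta=O(n^\alpha)$, and
\[
S_\Delta=O(n^\alpha\Delta^{1-\alpha})=O\big(n^{1-(1-\alpha)^2}\big)=o(n).
\]

In (b), finiteness of the mean gives $\Delta/n\to0$ in probability. For every $B$ we have $S_\Delta\le B\Delta+\sum_{i:\,d_i>B}d_i$. The expectation of the last sum, divided by $n$, does not depend on $n$ and tends to $0$ as $B\to\infty$. So $S_\Delta/n\to0$ in probability. The probability of an even sum is $0$, $1$ or $\frac12+o(1)$, so the conclusion survives the conditioning whenever that is defined.\qed

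\medskip
\noindent{\bf Given extreme degrees: proof of Theorem~\ref{thm:range}}
\smallskip

If $\Delta^2\le M/2$, the sequence has slack $1/2$ as in the proof of Theorem~\ref{thm:regular}. Otherwise $M<2\Delta^2\le8d_nn$. For $k\le l\le\Delta$,
\begin{align*}
M-S_k-S_l+kl&\ge d_n(n-l)-k(\Delta-l)\ge d_nn-l(\Delta+d_n-l)\\
&\ge d_nn-(\Delta+d_n)^2/4\ge\delta d_nn\ge\delta M/8.
\end{align*}
So the sequence has slack $\delta/8$ in either case.\qed

\medskip
\noindent{\bf Adding vertices of degree one: proof of Theorem~\ref{thm:leaves}}
\smallskip

The original sequence is graphical, so it has more than $\Delta$ positive entries. Appending ones therefore leaves $S_k$ unchanged for $k\le\Delta$. The Gale--Ryser inequalities for the original sequence give $S_k+S_l\le kl+M-m\le kl+(1-\delta)M$.\qed

\begin{thebibliography}{99}

\bibitem{Bar} A. Barvinok, {\em Combinatorics and Complexity of Partition Functions}, Springer, 2016.

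\bibitem{BH} A. Barvinok and J.A. Hartigan, The number of graphs and a random graph with a given degree sequence, {\em Random Structures Algorithms} {\bf 42} (2013), 301--348.

\bibitem{BC} E.A. Bender and E.R. Canfield, The asymptotic number of labeled graphs with given degree sequences, {\em J. Combin. Theory Ser. A} {\bf 24} (1978), 296--307.

\bibitem{B} B. Bollob\'as, A probabilistic proof of an asymptotic formula for the number of labelled regular graphs, {\em European J. Combin.} {\bf 1} (1980), 311--316.

\bibitem{BR} D. Burstein and J. Rubin, Degree switching and partitioning for enumerating graphs to arbitrary orders of accuracy, arXiv:1511.03738.

\bibitem{CFGZZ} X. Chen, W. Feng, H. Guo, X. Zhang and Z. Zou, Deterministic counting from coupling independence, arXiv:2410.23225.

\bibitem{CG} Z. Chen and Y. Gu, Fast sampling of $b$-matchings and $b$-edge covers, arXiv:2304.14289.

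\bibitem{GW} P. Gao and N. Wormald, Enumeration of graphs with a heavy-tailed degree sequence, {\em Adv. Math.} {\bf 287} (2016), 412--450.

\bibitem{HL} O.J. Heilmann and E.H. Lieb, Theory of monomer-dimer systems, {\em Comm. Math. Phys.} {\bf 25} (1972), 190--232.

\bibitem{IM} M. Isaev and B.D. McKay, Asymptotic enumeration of graph factors by cumulant expansion, arXiv:2508.18731.

\bibitem{JS} M. Jerrum and A. Sinclair, Fast uniform generation of regular graphs, {\em Theoret. Comput. Sci.} {\bf 73} (1990), 91--100.

\bibitem{LW} A. Liebenau and N. Wormald, Asymptotic enumeration of graphs by degree sequence, and the degree sequence of a random graph, {\em J. Eur. Math. Soc.} {\bf 26} (2024), 1--40.

\bibitem{LSS} J. Liu, A. Sinclair and P. Srivastava, A deterministic algorithm for counting colorings with $2\Delta$ colors, {\em 60th IEEE Symposium on Foundations of Computer Science} (2019).

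\bibitem{M} B.D. McKay, Asymptotics for symmetric 0-1 matrices with prescribed row sums, {\em Ars Combin.} {\bf 19A} (1985), 15--25.

\bibitem{MW1} B.D. McKay and N.C. Wormald, Asymptotic enumeration by degree sequence of graphs of high degree, {\em European J. Combin.} {\bf 11} (1990), 565--580.

\bibitem{MW2} B.D. McKay and N.C. Wormald, Asymptotic enumeration by degree sequence of graphs with degrees $o(n^{1/2})$, {\em Combinatorica} {\bf 11} (1991), 369--382.

\bibitem{O} OpenAI, A fully polynomial randomized approximation scheme for perfect matchings in general graphs, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{P} \'E. de Panafieu, Asymptotic expansion of regular and connected regular graphs, arXiv:2408.12459.

\bibitem{PR} V. Patel and G. Regts, Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials, {\em SIAM J. Comput.} {\bf 46} (2017), 1893--1919.

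\bibitem{SS} S. Shao and K. Shi, Coupling independence implies zero-freeness, arXiv:2610.12456.

\bibitem{Y} Z. Yi, Diffuse Gaussian truncation for deterministic approximate counting, arXiv:2609.04079.

\bibitem{YZ} Y. Yin and X. Zhang, Deterministic approximate counting beyond bounded degree, arXiv:2611.41741.

\bibitem{ZZ} I.E. Zverovich and V.E. Zverovich, Contributions to the theory of graphic sequences, {\em Discrete Math.} {\bf 105} (1992), 293--303.

\end{thebibliography}
\end{document}
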